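\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\let\eps\varepsilon
\newcommand{\R}{{\mathbb{R}}}

\begin{document}

\title{A nonlinear fourth-order parabolic equation\\
and the modulus of the free Schr\"odinger flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Derrida--Lebowitz--Speer--Spohn equation is considered on the circle.
A short proof is given of the result of Dolbeault, Gentil and J\"ungel that it
has global non-negative weak solutions whose entropy decays exponentially.
The solution is obtained by repeating one explicit operation: apply the free
Schr\"odinger group for a short time and take the modulus. No nonlinear
approximate problem has to be solved, and the entropy estimates are derived
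for smooth positive functions only.
\end{abstract}

{\small\bigskip\noindent{\bf AMS Classification.} 35K35, 35K55, 35B40, 47H20.

}

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{equation}\label{equ}
  u_t+(u(\log u)_{xx})_{xx}=0,\quad u(\cdot,0)=u_0\ge0
\end{equation}
on a circle $S^1$ of length $L$. Dolbeault, Gentil and J\"ungel
\cite[Theorems~1 and~9]{DGJ} proved that a global non-negative weak solution
exists whenever $\int_{S^1}(u_0-\log u_0)dx<\infty$, and that its relative
entropy decays at the rate $32\pi^4/L^4$. For smooth positive solutions, the
estimates behind these statements take a few integrations by parts. The work
lies in finding approximate solutions which remain positive, in the absence of
a maximum principle, and which obey the same estimates.

The equation goes back to a study of interface fluctuations \cite{DLSS91}, and
positive local solutions were constructed in \cite{BLS94}. The proof in
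\cite{DGJ}, which builds on \cite{JuPi00}, uses the implicit Euler scheme for
$\log u$. Each time step is regularized and solved with the Lax--Milgram and
Leray--Schauder theorems. After the regularization has been removed, the limit
in the time step relies on Gagliardo--Nirenberg inequalities, a discrete Aubin
lemma and a monotonicity argument. The exponential change of unknowns was
carried over to dimensions two and three in \cite{JuMa08}. Other constructions,
with different classes of solutions and partly in much greater generality, use
minimizing movements in the Wasserstein space \cite{GST09}, finite differences
together with a discrete nonlinear functional inequality \cite{MRSS23}, or a
maximal monotone operator whose resolvent is obtained from variational
inequalities \cite{MSS26}.

\medskip
We replace these approximate problems by the formula
\begin{equation}\label{scheme}
  \sqrt{u(t)}=\lim_{\tau\to0}Q_\tau^{\lfloor t/\tau\rfloor}\sqrt{u_0},
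  \quad\mbox{where}\quad
  Q_\tau f=\big|e^{i\sqrt{2\tau}\,\partial_x^2}f\big|.
\end{equation}
Non-negativity, conservation of mass and compactness can be read off from the
definition of $Q_\tau$. To identify the limit, we observe that for smooth $W>0$
and $U=W^2$,
\begin{equation}\label{key}
  \frac{U_t+(U(\log U)_{xx})_{xx}}{2W}
  =W_t+W_{xxxx}-\frac{W_{xx}^2}{W}
  =\min_{\theta\in\R}\big(W_t+(\partial_x^2-\theta)^2W\big).
\end{equation}
The first equality follows by differentiating
$U(\log U)_{xx}=2(WW_{xx}-W_x^2)$ twice, and the minimum is attained at
$\theta=W_{xx}/W$. Thus supersolutions are described by a family of
{\em linear inequalities with constant coefficients}. The limit in
\eqref{scheme} satisfies them because $|z|\ge{\rm Re}\,z$, and they survive
mollification. This produces smooth positive supersolutions of \eqref{equ}.
Their residuals are non-negative and, by conservation of mass, tend to zero in
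$L^1$. The formal estimates can therefore be applied to them directly.

Several ingredients are borrowed. The closest work is that of Matthes, Savar\'e
and Schlichting \cite{MSS26}, who characterize the square roots of solutions,
under Neumann conditions, as supersolutions with constant $L^2$ norm, and who
also combine convexity with smoothing. The $L^2$ contractivity of the flow of
$\sqrt u$ comes from \cite{JuPi00}; see also \cite{Fis13}. Antonelli and Marcati
\cite{AnMa09} alternate Schr\"odinger evolutions with updates of the phase to
solve damped quantum hydrodynamics, whose relaxation limit is the quantum
drift-diffusion equation \cite{AMZ24}. Our compactness argument is the usual
one for contractive schemes \cite{CrMa80}, and the two Lyapunov functionals are
those employed in \cite{DGJ}. What we have not found in the literature is formula
\eqref{scheme} and its justification through the linear inequalities in
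\eqref{key}.

\medskip
Section \ref{sec-ex} contains the entire existence proof, which gives slightly
better integrability than \cite{DGJ}. In section \ref{sec-un}, on which no other
proof depends, we check that our solution is the one constructed in
\cite{DGJ}; the separate uniqueness criterion of that paper is not discussed.
Section \ref{sec-so} recalls the proof of the logarithmic Sobolev inequality,
and the decay estimate is deduced in section \ref{sec-lo}.


\section{Existence of global solutions}\label{sec-ex}

We write $\|\cdot\|_p$ for the norm of $L^p(S^1,dx)$ and $L^2_+$ for the set of
non-negative functions in $L^2(S^1)$.

\begin{theorem}\label{existence}
Suppose that $u_0\ge0$ is measurable and $\int_{S^1}(u_0-\log u_0)dx<\infty$.
There is a non-negative function $u\in C^0([0,\infty);L^1(S^1))$ with
$u(0)=u_0$ such that, for every $T>0$,
$$
  u\in L^3(0,T;W^{1,1}(S^1))\cap W^{1,6/5}(0,T;H^{-2}(S^1)),\quad
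  \log u\in L^2(0,T;H^2(S^1)),
$$
and, for every smooth function $\phi$ on $S^1\times[0,T]$,
\begin{equation}\label{weak}
  \int_0^T\langle u_t,\phi\rangle_{H^{-2},H^2}dt
  +\int_0^T\!\!\int_{S^1}u(\log u)_{xx}\phi_{xx}\,dxdt=0.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1]{DGJ}, where the exponents are $5/2$ and $1$
instead of $3$ and $6/5$, and the initial value is taken in $H^{-2}(S^1)$.
The proof begins with the limit in \eqref{scheme}. Set
$A_\theta=\partial_x^2-\theta$.

\begin{lemma}\label{flow}
There are maps $P_t:L^2_+\to L^2_+$, $t\ge0$, such that for all $f,g\in L^2_+$,
\begin{equation}\label{prop}
  \|P_tf\|_2=\|f\|_2,\quad \|P_tf-P_tg\|_2\le\|f-g\|_2,\quad
  \|(P_tf)_x\|_2\le\|f_x\|_2,
\end{equation}
the last inequality holding if $f\in H^1(S^1)$. The function $w(t)=P_tf$ belongs
to $C^0([0,\infty);L^2(S^1))$, has the initial value $f$, and satisfies
\begin{equation}\label{lin}
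  w_t+A_\theta^2w\ge0\quad\mbox{for all }\theta\in\R
\end{equation}
in the sense of distributions on $S^1\times(0,\infty)$.
\end{lemma}

\begin{proof}
Let $s=\sqrt{2\tau}$, and let $t\mapsto P_t^\tau f$ be the piecewise affine
function with the value $Q_\tau^kf$ at $t=k\tau$, $k=0,1,\ldots$ The Fourier
multiplier $e^{is\partial_x^2}$ is unitary and commutes with $\partial_x$, and
$z\mapsto|z|$ is $1$-Lipschitz. Hence \eqref{prop} holds with $Q_\tau$ in place
of $P_t$, and the two inequalities also hold for $P_t^\tau$.

Let $g$ be smooth and positive. By Parseval's identity,
$\|e^{is\partial_x^2}g-g-isg_{xx}\|_2\le\tau\|g_{xxxx}\|_2$, while
$0\le|g+isg_{xx}|-g\le\tau g_{xx}^2/g$ pointwise. Therefore
$$
  \|Q_\tau^{k+1}g-Q_\tau^kg\|_2\le\|Q_\tau g-g\|_2
  \le\tau\big(\|g_{xxxx}\|_2+\|g_{xx}^2/g\|_2\big).
$$
So the curves $t\mapsto P_t^\tau g$ are Lipschitz continuous in $L^2(S^1)$ and
bounded in $H^1(S^1)$, uniformly in $\tau$. By the Arzel\`a--Ascoli theorem and a
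diagonal argument, there is a sequence $\tau\to0$ along which they converge in
$L^2(S^1)$, locally uniformly in $t\ge0$, for a countable set of such $g$ which is
dense in $L^2_+$. Since the maps $P_t^\tau$ are $1$-Lipschitz, the same convergence
holds for every $f\in L^2_+$. The limit $P_tf$ is continuous in $t$, starts at
$f$ and inherits \eqref{prop}.

To prove \eqref{lin}, note that $e^{isA_\theta}=e^{-is\theta}e^{is\partial_x^2}$.
For real $f$ this gives
$$
  Q_\tau f=\big|e^{isA_\theta}f\big|\ge{\rm Re}\big(e^{isA_\theta}f\big)
  =\cos(sA_\theta)f.
$$
Thus $w^\tau(t)=P_t^\tau f$ satisfies
$w^\tau(t+\tau)\ge\cos(sA_\theta)w^\tau(t)$ at the times $k\tau$ and, by
linearity, at all $t\ge0$. Let $0\le\phi\in C_c^\infty(S^1\times(0,\infty))$,
extended by zero to $t\le0$. As $\cos(sA_\theta)$ is symmetric,
$$
  \int_0^\infty\!\!\int_{S^1}w^\tau(t)\,
  \frac{\phi(t-\tau)-\cos(sA_\theta)\phi(t)}{\tau}\,dxdt\ge0.
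$$
Parseval's identity yields
$\|\cos(sA_\theta)\phi-\phi+\tau A_\theta^2\phi\|_2
\le\tau^2\|A_\theta^4\phi\|_2/6$. Hence the quotient tends to
$-\phi_t+A_\theta^2\phi$ in $L^2$, and \eqref{lin} follows.
\end{proof}

Next we mollify. Let $\rho_\eps\ge0$, $0<\eps\le1$, be a standard mollifier on
$S^1$, and let $\eta_\delta(t)=\eta(t/\delta)/\delta$, where
$0\le\eta\in C_c^\infty(0,1)$ has integral one. Given $w(t)=P_tf$, we define
\begin{equation}\label{moll}
  W_\eps(t)=\eps+\int_0^\delta\eta_\delta(\sigma)\,\rho_\eps*w(t+\sigma)\,d\sigma,
  \quad U_\eps=W_\eps^2.
\end{equation}
These functions are smooth and positive on $S^1\times[0,\infty)$. We take
$\delta=\delta(\eps)\in(0,\eps)$ so small that
$\|\rho_\eps\|_2\|w(\sigma)-f\|_2\le\eps$ for $0\le\sigma\le\delta$. Then
\begin{equation}\label{init}
  W_\eps(0)\ge\rho_\eps*f.
\end{equation}

\begin{lemma}\label{smooth}
The residual $R_\eps=(U_\eps)_t+(U_\eps(\log U_\eps)_{xx})_{xx}$ is non-negative.
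For every $T>0$, as $\eps\to0$,
$$
  U_\eps\to w^2\quad\mbox{in }C^0([0,T];L^1(S^1)),\qquad
  R_\eps\to0\quad\mbox{in }L^1(S^1\times(0,T)).
$$
\end{lemma}

\begin{proof}
The inequalities \eqref{lin} are preserved by convolution with a non-negative
kernel, and $A_\theta^2\eps=\theta^2\eps\ge0$. So $W_\eps$ satisfies them at every
point and for every $\theta$, and \eqref{key} gives $R_\eps\ge0$. The continuity of
$w$ implies that $W_\eps\to w$ in $C^0([0,T];L^2(S^1))$, whence the first limit.
Finally,
$$
  \int_0^T\!\!\int_{S^1}R_\eps\,dxdt=\|W_\eps(T)\|_2^2-\|W_\eps(0)\|_2^2
  \to\|P_Tf\|_2^2-\|f\|_2^2,
$$
which is zero by \eqref{prop}.
\end{proof}

The only interpolation inequality that we need is the following one.

\begin{lemma}\label{inter}
Let $y\in H^2(S^1)$, $v=e^y$ and $m=\|v\|_1$. Then
$$
  \|v\|_\infty\le m/L+\|v_x\|_1,\quad
  \|v_x\|_1^3\le m^3\big(L^{-3}+2\|y_{xx}\|_2^2\big).
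$$
\end{lemma}

\begin{proof}
The first bound holds because $v$ attains its mean value. With $a=\|v_x\|_1$,
it gives $\|v\|_2^2\le m(m/L+a)$. Using the Cauchy--Schwarz inequality twice,
$$
  a^2\le m\int_{S^1}vy_x^2\,dx=-m\int_{S^1}vy_{xx}\,dx
  \le m^{3/2}(m/L+a)^{1/2}\|y_{xx}\|_2.
$$
Hence either $a\le m/L$ or $a^3\le2m^3\|y_{xx}\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Since $r-\log r\ge\max\{r/2,|\log r|\}$ for $r>0$, both $u_0$ and $\log u_0$ are
integrable. We take $f=\sqrt{u_0}$ and set
$$
  u(t)=(P_tf)^2,\quad Y_\eps=\log U_\eps.
$$
By Lemma \ref{flow}, $u$ is continuous in $L^1(S^1)$, has constant mass and starts
at $u_0$. We multiply $R_\eps\ge0$ by $e^{-Y_\eps}$ and integrate by parts:
$$
  \frac{d}{dt}\int_{S^1}Y_\eps\,dx
  \ge\int_{S^1}(Y_\eps)_{xx}\big((Y_\eps)_{xx}-(Y_\eps)_x^2\big)dx
  =\|(Y_\eps)_{xx}\|_2^2,
$$
the cubic term being a derivative. By \eqref{init} and Jensen's inequality,
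$\int_{S^1}Y_\eps(0)dx\ge\int_{S^1}\log u_0\,dx$. Together with
$|Y_\eps|\le2U_\eps-Y_\eps$, this yields
$$
  \|Y_\eps(t)\|_1+\int_0^t\|(Y_\eps)_{xx}\|_2^2\,d\sigma
  \le2\|U_\eps(t)\|_1-\int_{S^1}\log u_0\,dx.
$$
Fix $T>0$. The right-hand side is bounded on $[0,T]$, uniformly in $\eps$. By the
Poincar\'e inequality, $(Y_\eps)$ is bounded in $L^2(0,T;H^2(S^1))$.

Along a sequence $\eps\to0$, the functions $Y_\eps$ converge weakly in this space
and $U_\eps\to u$ almost everywhere. Then $Y_\eps\to\log u$ almost everywhere.
This limit is finite a.e.\ by Fatou's lemma and agrees with the weak limit by
Egorov's theorem. Thus
\begin{equation}\label{conv1}
  Y_\eps\rightharpoonup\log u\quad\mbox{weakly in }L^2(0,T;H^2(S^1)).
\end{equation}
Lemma \ref{inter} now bounds $u$ and $U_\eps$ in $L^3(0,T;W^{1,1}(S^1))$ and in
$L^3(0,T;L^\infty(S^1))$, uniformly in $\eps$. In particular,
\begin{equation}\label{conv2}
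  \int_0^T\|U_\eps-u\|_2^2\,dt
  \le\sup_{[0,T]}\|U_\eps-u\|_1\int_0^T\|U_\eps-u\|_\infty\,dt\to0.
\end{equation}
By \eqref{conv1} and \eqref{conv2}, $U_\eps(Y_\eps)_{xx}$ converges weakly in
$L^1(S^1\times(0,T))$ to $F=u(\log u)_{xx}$. We integrate the definition of
$R_\eps$ over $(0,t)$ and let $\eps\to0$. Lemma \ref{smooth} gives
$$
  u(t)=u_0-\int_0^tF_{xx}\,d\sigma\quad\mbox{for all }t\in[0,T],
$$
as distributions on $S^1$. By H\"older's inequality, $F\in L^{6/5}(0,T;L^2(S^1))$,
since $\frac13+\frac12=\frac56$. Hence $u\in W^{1,6/5}(0,T;H^{-2}(S^1))$ and
$u_t=-F_{xx}$, which is \eqref{weak}.
\end{proof}


\section{Uniqueness of the limit}\label{sec-un}

The linear inequalities and the conservation of mass determine the solution.
The next statement is a periodic counterpart of a result in \cite{MSS26}, and the
computation in its proof is that of \cite{JuPi00}.

\begin{theorem}\label{unique}
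Let $f\in L^2_+$, and let $0\le v\in L^2(S^1\times(0,T))$ satisfy \eqref{lin} on
$S^1\times(0,T)$. Assume that, outside a null set of times, $\|v(t)\|_2=\|f\|_2$
and $v(t)\to f$ in $L^2(S^1)$ as $t\to0$. Then $v(t)=P_tf$ for a.e.\ $t\in(0,T)$.
\end{theorem}

\begin{proof}
Let $V$ and $W$ be the regularizations \eqref{moll} of $v$ and of $w(t)=P_tf$, with
the same $\eps$ and $\delta$. For $0\le t<T-\delta$ both satisfy \eqref{lin}
pointwise, so \eqref{key} gives
$$
  \frac{d}{dt}\int_{S^1}VW\,dx
  \ge\int_{S^1}\Big(\frac WV\,V_{xx}^2-2V_{xx}W_{xx}+\frac VW\,W_{xx}^2\Big)dx\ge0.
$$
As $\eps\to0$, we have $V(0)\to f$ and $V(t)\to v(t)$ in $L^2(S^1)$ at every
Lebesgue point $t$ of $v:(0,T)\to L^2(S^1)$. At such points
$\int_{S^1}v(t)w(t)dx\ge\|f\|_2^2$, and thus $\|v(t)-w(t)\|_2^2\le0$.
\end{proof}

In Lemma \ref{flow} the sequence of time steps can be extracted from any given
sequence $\tau\to0$. By Theorem \ref{unique} the limit is always the same, so
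\eqref{scheme} holds without passing to a subsequence.

The solution of \cite{DGJ} is a limit in $L^1(S^1\times(0,T))$, as $\tau\to0$, of
step functions whose values $u_k\in H^2(S^1)$, $k\ge1$, are positive and solve
\begin{equation}\label{euler}
  \frac1\tau(u_k-u_{k-1})+(u_k(\log u_k)_{xx})_{xx}=0.
\end{equation}

\begin{corollary}\label{same}
Every such limit equals $(P_t\sqrt{u_0})^2$ for a.e.\ $t\in(0,T)$.
\end{corollary}

\begin{proof}
Let $v_k=\sqrt{u_k}$, $f=\sqrt{u_0}$ and $0\le\phi\in C^\infty(S^1)$. We test
\eqref{euler} with $\phi/(2v_k)$ and use $u_k-u_{k-1}\le2v_k(v_k-v_{k-1})$ and
$(v_k)_{xx}^2/v_k\ge2\theta(v_k)_{xx}-\theta^2v_k$ to find
$$
  \frac1\tau\int_{S^1}(v_k-v_{k-1})\phi\,dx
  \ge\int_{S^1}\Big(\frac{(v_k)_{xx}^2}{v_k}\,\phi-(v_k)_{xx}\phi_{xx}\Big)dx
  \ge-\int_{S^1}v_kA_\theta^2\phi\,dx.
$$
The square roots of the step functions converge in $L^2$, so their limit $v$
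satisfies \eqref{lin}. As \eqref{euler} conserves mass, $\|v(t)\|_2=\|f\|_2$ for
a.e.\ $t$. Summing the above inequality over $k$, with $\theta=0$, we obtain for
a.e.\ $t$
$$
  \frac12\|v(t)-f\|_2^2=\int_{S^1}(f-v(t))f\,dx
  \le\|f\|_2\big(2\|f-\phi\|_2+t\|\phi_{xxxx}\|_2\big).
$$
Since $\phi$ may be taken arbitrarily close to $f$, Theorem \ref{unique} applies.
\end{proof}


\section{A logarithmic Sobolev inequality on $S^1$}\label{sec-so}

For a function $v\ge0$ with mean value $\bar v=\int_{S^1}v\,dx/L>0$, we denote the
entropy, the Fisher information and the entropy production by
$$
  E(v)=\int_{S^1}v\log\frac v{\bar v}\,dx,\quad
  I(v)=\int_{S^1}\frac{v_x^2}v\,dx,\quad
  D(v)=\int_{S^1}v\,|(\log v)_{xx}|^2dx.
$$
The first inequality below is due to Rothaus \cite{Ro80} and Weissler
\cite{Wei80}. To keep the note self-contained we include the heat flow proof given
in \cite{DGJ}; nothing in this section is new.

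\begin{theorem}\label{logsob}
Let $\lambda=4\pi^2/L^2$. Every smooth positive function $v$ on $S^1$ satisfies
$$
  2\lambda^2E(v)\le\lambda I(v)\le D(v).
$$
\end{theorem}

\begin{proof}
Put $z=\sqrt v$. An integration by parts shows that
$\int_{S^1}z_{xx}z_x^2/z\,dx=\frac13\int_{S^1}z_x^4/z^2\,dx$. By this identity and
the Poincar\'e inequality for $z_x$,
$$
  D(v)=4\int_{S^1}\Big(z_{xx}-\frac{z_x^2}z\Big)^2dx
  =4\int_{S^1}\Big(z_{xx}^2+\frac{z_x^4}{3z^2}\Big)dx
  \ge4\lambda\int_{S^1}z_x^2\,dx=\lambda I(v).
$$
Now let $v$ evolve by $v_t=v_{xx}$, so that $z_t=z_{xx}+z_x^2/z$. Then
$$
  \frac{dE}{dt}=-I,\quad
  \frac{dI}{dt}=-8\int_{S^1}z_{xx}\Big(z_{xx}+\frac{z_x^2}z\Big)dx=-2D
  \le-2\lambda I.
$$
So $I-2\lambda E$ is non-increasing. It tends to zero, because $v(t)\to\bar v$ in
$C^1(S^1)$ as $t\to\infty$, and it is therefore non-negative at $t=0$.
\end{proof}


\section{Exponential decay of the entropy}\label{sec-lo}

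In view of Corollary \ref{same}, our last statement is exactly
\cite[Theorem~9]{DGJ}.

\begin{theorem}\label{longtime}
In the situation of Theorem \ref{existence}, suppose that also
$\int_{S^1}u_0\log u_0\,dx<\infty$. Then the solution $u(t)=(P_t\sqrt{u_0})^2$, whose
mean value is that of $u_0$, satisfies
\begin{equation}\label{decay}
  E(u(t))\le e^{-Mt}E(u_0)\quad\mbox{for all }t\ge0,\quad\mbox{where }
  M=\frac{32\pi^4}{L^4}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $t>0$ and assume first that $u_0$ is smooth and positive. By \eqref{prop},
$\sqrt u$ is bounded in $H^1(S^1)$, and hence in $L^\infty(S^1)$, uniformly in time.
So the functions $U_\eps$ in \eqref{moll} are uniformly bounded. Their mean values
$\bar U_\eps$ tend to $\bar u_0>0$ uniformly on $[0,t]$. Thus there is $K\ge0$
such that $\log(U_\eps/\bar U_\eps)\le K$ on $S^1\times[0,t]$ for all small $\eps$.
Using $R_\eps\ge0$ and Theorem \ref{logsob}, in which $2\lambda^2=M$, we get on
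$[0,t]$
\begin{align*}
  \frac d{dt}E(U_\eps)
  &=\int_{S^1}(U_\eps)_t\log\frac{U_\eps}{\bar U_\eps}\,dx
   =-D(U_\eps)+\int_{S^1}R_\eps\log\frac{U_\eps}{\bar U_\eps}\,dx\\
  &\le-ME(U_\eps)+K\|R_\eps\|_1.
\end{align*}
It follows that
$$
  E(U_\eps(t))\le e^{-Mt}E(U_\eps(0))+K\int_0^t\|R_\eps\|_1\,d\sigma.
$$
As $\eps\to0$, Lemma \ref{smooth} and bounded convergence give \eqref{decay}.

A general datum $u_0$ is positive almost everywhere, so $u_0^j=\rho_{1/j}*u_0$ is
smooth and positive. It has the same mass as $u_0$, and $E(u_0^j)\le E(u_0)$ by
Jensen's inequality. The corresponding solutions therefore satisfy
$E(u^j(t))\le e^{-Mt}E(u_0)$. By \eqref{prop},
$$
  \big\|\sqrt{u^j(t)}-\sqrt{u(t)}\big\|_2^2
  \le\big\|(u_0^j)^{1/2}-u_0^{1/2}\big\|_2^2\le\|u_0^j-u_0\|_1\to0.
$$
We pass to a subsequence for which $u^j(t)\to u(t)$ almost everywhere. Since
$r\log(r/\bar u_0)$ is bounded from below for $r\ge0$, Fatou's lemma yields
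\eqref{decay}.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AnMa09} P.~Antonelli and P.~Marcati. On the finite energy weak solutions
to a system in quantum fluid dynamics. {\em Comm. Math. Phys.} 287 (2009),
657--686.

\bibitem{AMZ24} P.~Antonelli, P.~Marcati, and H.~Zheng. The time-relaxation limit
for weak solutions to the quantum hydrodynamics system. arXiv:2412.16800, 2024.

\bibitem{BLS94} P.~Bleher, J.~Lebowitz, and E.~Speer. Existence and positivity of
solutions of a fourth-order nonlinear PDE describing interface fluctuations.
{\em Comm. Pure Appl. Math.} 47 (1994), 923--942.

\bibitem{CrMa80} M.~Crandall and A.~Majda. Monotone difference approximations for
scalar conservation laws. {\em Math. Comp.} 34 (1980), 1--21.

\bibitem{DLSS91} B.~Derrida, J.~Lebowitz, E.~Speer, and H.~Spohn. Fluctuations of
a stationary nonequilibrium interface. {\em Phys. Rev. Lett.} 67 (1991), 165--168.

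\bibitem{DGJ} J.~Dolbeault, I.~Gentil, and A.~J\"ungel. A nonlinear fourth-order
parabolic equation and related logarithmic Sobolev inequalities.
arXiv:math/0409249, 2004. Revised version in {\em Commun. Math. Sci.} 4 (2006),
275--290. Theorem numbers refer to the 2004 version.

\bibitem{Fis13} J.~Fischer. Uniqueness of solutions of the
Derrida--Lebowitz--Speer--Spohn equation and quantum drift-diffusion models.
{\em Comm. Partial Differential Equations} 38 (2013), 2004--2047.

\bibitem{GST09} U.~Gianazza, G.~Savar\'e, and G.~Toscani. The Wasserstein gradient
flow of the Fisher information and the quantum drift-diffusion equation.
{\em Arch. Ration. Mech. Anal.} 194 (2009), 133--220.

\bibitem{JuMa08} A.~J\"ungel and D.~Matthes. The Derrida--Lebowitz--Speer--Spohn
equation: existence, nonuniqueness, and decay rates of the solutions.
{\em SIAM J. Math. Anal.} 39 (2008), 1996--2015.

\bibitem{JuPi00} A.~J\"ungel and R.~Pinnau. Global nonnegative solutions of a
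nonlinear fourth-order parabolic equation for quantum systems.
{\em SIAM J. Math. Anal.} 32 (2000), 760--777.

\bibitem{MRSS23} D.~Matthes, E.-M.~Rott, G.~Savar\'e, and A.~Schlichting.
A structure preserving discretization for the Derrida--Lebowitz--Speer--Spohn
equation based on diffusive transport. arXiv:2312.13284, 2023.

\bibitem{MSS26} D.~Matthes, G.~Savar\'e, and A.~Schlichting. Maximal monotonicity
and contraction semigroup for the quantum drift-diffusion
(Derrida--Lebowitz--Speer--Spohn) equation. arXiv:2608.16792, 2026.

\bibitem{Ro80} O.~Rothaus. Logarithmic Sobolev inequalities and the spectrum of
Sturm--Liouville operators. {\em J. Funct. Anal.} 39 (1980), 42--56.

\bibitem{Wei80} F.~Weissler. Logarithmic Sobolev inequalities and hypercontractive
estimates on the circle. {\em J. Funct. Anal.} 37 (1980), 218--234.

\end{thebibliography}

\end{document}
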